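\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Holomorphic sectional curvature and nefness]{Holomorphic sectional curvature and nefness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yashan Zhang's theorem that almost nonpositivity of the holomorphic sectional curvature of a compact K\"ahler manifold forces the canonical line bundle to be nef. The proof applies the maximum principle once, to a single metric supplied by the Aubin--Yau theorem, and then subtracts a multiple of the given metric from it. It also yields the optimal constants in Zhang's upper bounds for the nef threshold.
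\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Yau conjectured that the canonical line bundle $K_X$ of a compact K\"ahler manifold is ample when $X$ has a K\"ahler metric of negative holomorphic sectional curvature. Wu--Yau \cite{WY1} proved this for projective $X$. Tosatti--Yang \cite{TY} settled the general case by showing that semi-negative holomorphic sectional curvature makes $K_X$ nef, and Nomura \cite{No} reproved these results with the K\"ahler--Ricci flow. For the quasi-negative case, see Diverio--Trapani \cite{DT} and Wu--Yau \cite{WY2}. Zhang \cite{Z} then showed that nefness follows from a cohomological condition which allows the curvature to change sign. His theorem is the subject of this note.

\subsection{Motivations}\label{motiv}
The analytic proofs of nefness share a first step. Along a family of metrics whose classes may approach the boundary of the K\"ahler cone, the Schwarz lemma gives a uniform lower bound. It then remains to show that the limit class is K\"ahler, and this has been done in two ways.
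\begin{itemize}
\item[(1)] One bounds the volume forms, then the metrics from above, then all their derivatives, and passes to a smooth limit. This is done in \cite[Proposition 4.1]{Z} for the flow, and in \cite{TY} for Wu--Yau's continuity equation. The latter argument also works for a positive curvature bound; see \cite[Section 3.1]{ZZ}.
\item[(2)] One invokes the numerical characterization of the K\"ahler cone by Demailly--P\u aun \cite{DP}, as in \cite{No} and \cite[Lemma 3.1(3)]{Z}.
\end{itemize}
There is also a birational route, taken by Tang \cite{Ta} for semi-negatively curved Hermitian metrics. It obtains a rational curve from the failure of nefness, using the deep theorems of Ou \cite{Ou} and Cao--H\"oring \cite{CH}. See \cite{LSWZ} for a construction of rational curves by holomorphic discs.

Our point is that the first step already finishes the proof. If $\eta$ and $\omega$ are K\"ahler metrics and $\eta>c\,\omega$, then $\eta-c\,\omega$ is itself a K\"ahler metric. The Schwarz lemma provides a constant $c$ which stays away from zero near the nef threshold. Subtracting $c\,\omega$ from one metric near the threshold therefore gives a K\"ahler class on the wrong side of it.

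\subsection{Almost nonpositive holomorphic sectional curvature}
Throughout, $(X,\hat\omega)$ is a connected compact K\"ahler manifold of complex dimension $n\ge1$, and $H_\omega$ is the holomorphic sectional curvature of a K\"ahler metric $\omega$. We write
$$K:=2\pi c_1(K_X)=[-\Ric(\omega)].$$
A class is \emph{nef} if it is a limit of K\"ahler classes.

\begin{defn}[{\cite[Definitions 1.2 and 1.4]{Z}}]\label{defn}
For a K\"ahler class $\alpha$, let $\mu_\alpha$ be the infimum of $\sup_XH_\omega$ over the K\"ahler metrics $\omega\in\alpha$. The manifold $X$ has \emph{almost nonpositive holomorphic sectional curvature} if, for each $\epsilon>0$, some K\"ahler class $\alpha$ makes $\epsilon[\hat\omega]-\mu_\alpha\alpha$ a K\"ahler class.
\end{defn}

\subsection{Nefness of the canonical line bundle}
The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.6]{Z}}]\label{mainthm}
If $X$ has almost nonpositive holomorphic sectional curvature, then $K_X$ is nef.
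\end{thm}

Apart from the $\partial\bar\partial$-lemma, the only result quoted in the proof is the classical Aubin--Yau theorem, which is also the starting point of \cite{WY1,TY}. It involves no curvature hypothesis, and we apply it only in a class already known to be K\"ahler.

\begin{rem}
The closest earlier argument is that of Tosatti--Yang \cite{TY}. We take from it the idea of arguing by contradiction at the threshold. The auxiliary equation and the use of the Schwarz lemma for it are due to Wu--Yau \cite{WY1}, and the curvature inequality is Royden's \cite{R}. Our contribution is the subtraction described above, which replaces everything that follows the trace estimate in \cite{TY}. It is elementary, but we have not seen it used for this purpose.
\end{rem}

\subsection{$\mu_\alpha$ and nef thresholds}
The nef threshold of a K\"ahler class $\alpha$ is
$$\nu_\alpha:=\inf\{t\in\mathbb R\mid K+t\alpha\text{ is K\"ahler}\}.$$
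Writing ``nef'' for ``K\"ahler'' gives the same number. The proof yields the following comparison at no extra cost.

\begin{prop}\label{threshold}
For every K\"ahler class $\alpha$ on $X$, the number $\mu_\alpha$ is finite, and
\begin{itemize}
\item[(1)] $\nu_\alpha\le\mu_\alpha$ when $\mu_\alpha<0$;
\item[(2)] $\nu_\alpha\le\frac{n+1}{2}\mu_\alpha$ when $\mu_\alpha\ge0$.
\end{itemize}
Both constants are optimal in every dimension.
\end{prop}

The corresponding constants in \cite[Proposition 1.9]{Z} are $\frac{n+1}{2n}$ and $n$. By Kodaira's embedding theorem, item (1) contains the ampleness theorem of \cite{WY1,TY}.

\subsection{Rational curves and the Miyaoka--Yau inequality}
For completeness we also derive the two other principal consequences of Definition \ref{defn} found by Zhang. Neither is used for Theorem \ref{mainthm}.

\begin{thm}[{\cite[Theorems 1.10 and 1.13]{Z}}]\label{thm2}
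Suppose that $X$ has almost nonpositive holomorphic sectional curvature. Then
\begin{itemize}
\item[(1)] every holomorphic map $\mathbb P^1\to X$ is constant;
\item[(2)] if $n\ge2$, then $\left(\frac{2(n+1)}{n}c_2(X)-c_1(X)^2\right)\cdot(-c_1(X))^{n-2}\ge0$.
\end{itemize}
\end{thm}

\subsection{Organization}
Section \ref{pre} sets up the auxiliary equation and proves the Schwarz lemma that we need. Section \ref{nef} proves Theorem \ref{mainthm} and the inequalities of Proposition \ref{threshold}. Sections \ref{curves} and \ref{MY} treat Theorem \ref{thm2}, and Section \ref{remarks} shows that the constants are optimal.

\section{Preliminaries}\label{pre}

For $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$, our conventions are $\Ric(\omega)=-\ddbar\log\det g$, $\Delta_\omega=g^{\bar ji}\partial_i\partial_{\bar j}$, and
\begin{equation}\label{curv}
R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}g_{i\bar j}+g^{\bar qp}\,\partial_kg_{i\bar q}\,\partial_{\bar l}g_{p\bar j},
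\qquad
H_\omega(\xi)=\frac{R(\xi,\bar\xi,\xi,\bar\xi)}{|\xi|_\omega^4}.
\end{equation}

\begin{thm}[Aubin \cite{A}, Yau \cite{Y}]\label{AY}
Given a K\"ahler metric $\chi$ and a smooth positive volume form $\Omega$ on $X$, there is a smooth real function $u$ with $\chi+\ddbar u>0$ and $(\chi+\ddbar u)^n=e^u\Omega$.
\end{thm}

Let $\omega$ be a K\"ahler metric, and let $t\in\mathbb R$ be such that $K+t[\omega]$ is K\"ahler. By the $\partial\bar\partial$-lemma, this class contains a K\"ahler metric $\chi=t\omega-\Ric(\omega)+\ddbar\psi$. Apply Theorem \ref{AY} with $\Omega=e^\psi\omega^n$ and put $\eta=\chi+\ddbar u$. Then $\Ric(\eta)=\Ric(\omega)-\ddbar(u+\psi)$, that is,
\begin{equation}\label{WY}
\Ric(\eta)=t\omega-\eta,\qquad [\eta]=K+t[\omega].
\end{equation}
This is Wu--Yau's equation. Let $\lambda_1,\dots,\lambda_n>0$ be the eigenvalues of $\omega$ with respect to $\eta$, and set
$$S:=\tr_\eta\omega=\sum_i\lambda_i,\qquad Q:=|\omega|^2_\eta=\sum_i\lambda_i^2,\qquad\text{so that}\qquad Q\le S^2\le nQ.$$
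The next lemma combines the Chern--Lu computation \cite{Lu,Y78} with Royden's inequality \cite{R}; compare \cite[Proposition 9]{WY1}.

\begin{lem}\label{schwarz}
Suppose that $H_\omega\le A$, where $A\in\mathbb R$, and put $\tau:=\max\{A,\frac{n+1}{2}A\}$. If a K\"ahler metric $\eta$ satisfies \eqref{WY}, then
$$\Delta_\eta S\ge(t-\tau)Q-S.$$
\end{lem}

\begin{proof}
Let $h_{i\bar j}$ be the components of $\eta$. At a given point, choose holomorphic coordinates with $h_{i\bar j}=\delta_{ij}$, $dh_{i\bar j}=0$ and $g_{i\bar j}=\lambda_i\delta_{ij}$. There, since $\eta$ is K\"ahler,
$$\sum_k\partial_k\partial_{\bar k}h^{\bar ii}=-\sum_k\partial_k\partial_{\bar k}h_{i\bar i}=-\sum_k\partial_i\partial_{\bar i}h_{k\bar k}=\Ric(\eta)_{i\bar i}=t\lambda_i-1.$$
Also $\partial_k\partial_{\bar k}g_{i\bar i}\ge-R_{i\bar ik\bar k}$ by \eqref{curv}, where $R$ is the curvature tensor of $\omega$. Differentiating $S=h^{\bar ji}g_{i\bar j}$ therefore gives
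$$\Delta_\eta S=\sum_{i,k}\left(\lambda_i\,\partial_k\partial_{\bar k}h^{\bar ii}+\partial_k\partial_{\bar k}g_{i\bar i}\right)\ge tQ-S-\sum_{i,k}R_{i\bar ik\bar k}.$$
Now average the hypothesis $R(\xi,\bar\xi,\xi,\bar\xi)\le A|\xi|_\omega^4$ over the unit sphere of $\eta$. The mean of $\xi^i\bar\xi^j\xi^k\bar\xi^l$ is $(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})/(n(n+1))$, and $R_{i\bar kk\bar i}=R_{i\bar ik\bar k}$. Hence
$$\sum_{i,k}R_{i\bar ik\bar k}\le\frac A2\,(S^2+Q)\le\tau Q,$$
where the last step uses $S^2\le nQ$ if $A\ge0$, and $S^2\ge Q$ if $A<0$.
\end{proof}

\section{Nefness of the canonical line bundle}\label{nef}

\begin{prop}\label{key}
Let $\omega$ be a K\"ahler metric on $X$ with $H_\omega\le A$. Then $K+t[\omega]$ is a K\"ahler class for every $t>\tau=\max\{A,\frac{n+1}{2}A\}$.
\end{prop}

\begin{proof}
The class $K+t[\omega]$ is K\"ahler for large $t$, and it stays K\"ahler when $t$ increases. So it is K\"ahler for all $t>\nu:=\nu_{[\omega]}$, and we must show that $\nu\le\tau$. Suppose not, and set
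$$c:=\frac{\nu-\tau}{n}>0,\qquad t:=\nu+\frac c2.$$
Let $\eta$ solve \eqref{WY} for this $t$. At a maximum point of $S$, Lemma \ref{schwarz} gives $S\ge(t-\tau)Q\ge(t-\tau)S^2/n$. Consequently, everywhere on $X$,
$$\lambda_i\le S\le\frac{n}{t-\tau}<\frac1c.$$
This says that the closed form $\eta-c\,\omega$ is positive definite. Its class $K+(\nu-\frac c2)[\omega]$ is therefore K\"ahler, contradicting the definition of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Given $\epsilon>0$, take $\alpha$ as in Definition \ref{defn}. The class $\epsilon[\hat\omega]-\max\{\mu_\alpha,0\}\alpha$ is K\"ahler and the K\"ahler cone is open, so $\epsilon[\hat\omega]-A\alpha$ is K\"ahler for some $A>\max\{\mu_\alpha,0\}$. Choose a K\"ahler metric $\omega\in\alpha$ with $H_\omega\le A$, and put $\omega_\epsilon:=A\omega$. Then $H_{\omega_\epsilon}\le1$ and
$$\int_X\omega_\epsilon\wedge\hat\omega^{n-1}\le\epsilon\int_X\hat\omega^n.$$
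Being positive, the forms $\omega_\epsilon$ tend to zero in $L^1$. Thus
\begin{equation}\label{small}
H_{\omega_\epsilon}\le1,\qquad[\omega_\epsilon]\to0\quad\text{as }\epsilon\to0.
\end{equation}
By Proposition \ref{key}, the classes $K+(n+1)[\omega_\epsilon]$ are K\"ahler. They converge to $K$, so $K_X$ is nef.
\end{proof}

\begin{proof}[Proof of the inequalities in Proposition \ref{threshold}]
Proposition \ref{key} gives $\nu_\alpha\le\max\{A,\frac{n+1}{2}A\}$ for every $A>\mu_\alpha$. Intersecting with $\alpha^{n-1}$ shows that $\nu_\alpha\ge-K\cdot\alpha^{n-1}/\alpha^n$. Hence $\mu_\alpha$ is finite, and we let $A$ decrease to $\mu_\alpha$.
\end{proof}

\section{Non-existence of rational curves}\label{curves}

\begin{proof}[Proof of Theorem \ref{thm2}(1)]
We use the classical Gauss--Bonnet argument. Suppose that $f:\mathbb P^1\to X$ is holomorphic and nonconstant. The image of $df$ spans a line subbundle $L\subset f^*T^{1,0}X$. Since $df$ is a nonzero map from $T^{1,0}\mathbb P^1$ to $L$, we have $\deg L\ge2$.

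Let $\omega_\epsilon$ be as in \eqref{small}. Curvature decreases in holomorphic subbundles and $H_{\omega_\epsilon}\le1$, so the curvature form of the metric induced on $L$ is at most $f^*\omega_\epsilon$. Therefore
$$4\pi\le2\pi\deg L\le\int_{\mathbb P^1}f^*\omega_\epsilon,$$
which is impossible because $[\omega_\epsilon]\to0$.
\end{proof}

\section{The Miyaoka--Yau inequality}\label{MY}

For $n\ge2$ and any K\"ahler metric $\eta$ on $X$, Chern--Weil theory gives
\begin{equation}\label{CW}
\left(\frac{2(n+1)}{n}c_2(X)-c_1(X)^2\right)\cdot[\eta]^{n-2}\ge-C_n\int_X|\Ric(\eta)+\eta|^2_\eta\,\eta^n,
\end{equation}
where $C_n>0$ depends only on $n$; see \cite[pp.~2752--2753]{Zyg}. Following \cite{Z}, we apply this to solutions of \eqref{WY}. By integrating Lemma \ref{schwarz}, we avoid the separate treatment of big $K_X$ given there.

\begin{proof}[Proof of Theorem \ref{thm2}(2)]
Take $\omega=\omega_\epsilon$ as in \eqref{small} and $t=n+1$. By Proposition \ref{key}, equation \eqref{WY} has a solution $\eta_\epsilon$, and $[\eta_\epsilon]\to K$. Integrating Lemma \ref{schwarz} with $\tau=\frac{n+1}{2}$ gives
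$$\frac{n+1}{2}\int_XQ\,\eta_\epsilon^n\le\int_XS\,\eta_\epsilon^n=n\,[\omega_\epsilon]\cdot[\eta_\epsilon]^{n-1}\longrightarrow0.$$
Since $|\Ric(\eta_\epsilon)+\eta_\epsilon|^2_{\eta_\epsilon}=(n+1)^2Q$, the claim follows by letting $\epsilon\to0$ in \eqref{CW}.
\end{proof}

\section{Remarks on the constants}\label{remarks}

The following two examples complete the proof of Proposition \ref{threshold}.

\begin{rem}
On $\mathbb P^n$, the Fubini--Study metric $\omega=\ddbar\log(1+|z|^2)$ has $H_\omega\equiv2$ and $\Ric(\omega)=(n+1)\omega$. For $\alpha=[\omega]$ we thus have $\nu_\alpha=n+1$ and $\mu_\alpha\le2$. So equality holds in Proposition \ref{threshold}(2).
\end{rem}

\begin{rem}
Let $X=C_1\times\dots\times C_n$ be a product of curves of genus at least two, and let $B\ge1$. Choose metrics $\omega_j$ on $C_j$ with $\Ric(\omega_1)=-\omega_1$ and $\Ric(\omega_j)=-B\omega_j$ for $j\ge2$. Let $\omega$ be the product metric and $\alpha=[\omega]$. Then
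$$K+t\alpha=(t+1)[\omega_1]+(t+B)\sum_{j\ge2}[\omega_j],$$
so $\nu_\alpha=-1$. If the components of a unit vector $\xi$ have squared lengths $x_1,\dots,x_n$, the Cauchy--Schwarz inequality gives
$$H_\omega(\xi)=-x_1^2-B\sum_{j\ge2}x_j^2\le-\left(1+\frac{n-1}{B}\right)^{-1}.$$
Together with $\nu_\alpha\le\mu_\alpha$, this shows that $\mu_\alpha\to-1$ as $B\to\infty$. Hence the factor $1$ in Proposition \ref{threshold}(1) cannot be replaced by a larger one.
\end{rem}

\end{document}
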